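\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gdist}{\operatorname{gdist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tm}{\mathsf{t}}
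\newcommand{\pb}{\prec^{\mathtt{b}}}
\newcommand{\hX}{\widehat{X}}

\title[A planar model of folded AR-quivers]{A planar model of folded
Auslander-Reiten quivers and applications to denominators and Dorey's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh and Suh proved that the folded AR-quivers of type $A_{2n+1}$ and $D_{n+1}$
encode the denominator formulas and Dorey's rule for $U_q'(B^{(1)}_{n+1})$ and
$U_q'(C^{(1)}_n)$, through generalized distances and minimal pairs. In this
paper, we give a short proof of both theorems from the same
representation-theoretic input. We realize all folded AR-quivers of a given
type inside one strip of the plane, where the point $(a,b)$ carries the root
$e_a-e_b$ and the convex order is the product order. The sequences below a pair
of roots are then found by comparing coefficients in one linear equation.
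\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Auslander-Reiten (AR) quiver of a Dynkin quiver arranges the positive roots
in rows and orders them. In \cite{OhA,OhD,OhE}, Oh showed that, in types $A$
and $D$, this arrangement records the poles of the normalized $R$-matrices
between fundamental modules over the quantum affine algebra. It also records
Dorey's rule, which says when a fundamental module embeds into a tensor product
of two fundamental modules.

Oh and Suh \cite{OS} (see also the earlier versions \cite{OS12}) extended these
results to $\hX=B_{n+1}$ and $C_n$. They introduced the twisted adapted classes
of reduced words of type $X=A_{2n+1}$ and $D_{n+1}$, together with their folded
AR-quivers, and proved the following \cite[Theorems 9.1 and 9.4]{OS}.

\smallskip
({\bf A}) Denominators: the folded distance polynomials of any twisted adapted
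class satisfy
\[
d_{k,l}(z)=\widehat D_{k,l}(z)\,(z-q^{h})^{\delta_{k,l}},
\]
where $h$ is the dual Coxeter number of $\hX$.

({\bf B}) Dorey's rule: the triples of fundamental modules in Dorey's rule are
exactly those which come from minimal pairs of twisted adapted classes.
\smallskip

Explicit lists of the denominators \cite{AK,OhR} and of the triples \cite{CP}
were already available. They are the input of \cite{OS}, and of the present
paper. The work in ({\bf A}) and ({\bf B}) is to determine the generalized
distances and minimal pairs of every class. In \cite[Sections 4--6, 8 and
9]{OS}, the quivers are built by surgery from AR-quivers of type $A$ and
labeled region by region. The relative positions of two roots are then examined
case by case, with the help of the theory of adapted classes in \cite{OhA,OhE}.

The purpose of this paper is to replace that analysis by a direct one, which
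uses no lemma of \cite{OS} and no result on adapted classes. The main steps are
as follows.

$\bullet$ Every folded AR-quiver is a window in one periodic strip. Up to the
Weyl group, the vertex $(a,b)$ is labeled by $e_a-e_b$, whatever the window
(Proposition~\ref{prop:window}).

$\bullet$ The sequences below a pair are the decompositions of its sum inside
the rectangle spanned by the pair. This problem does not involve the window, so
the symmetries of the strip put the pair in a normal form. Comparing
coefficients then gives at most two solutions (Proposition~\ref{prop:res}).

$\bullet$ Every pair having a solution can be moved into every window by a
symmetry (Lemma~\ref{lem:place}). This is why ({\bf A}) holds for each class.
\smallskip

Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:strip}
constructs the strip, and Section~\ref{sec:dist} computes the generalized
distances. Section~\ref{sec:rep} states the two quoted lists. In
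Section~\ref{sec:app}, we prove ({\bf A}) and ({\bf B}).

Several ingredients come from earlier work. The coordinates $(a,b)$ are
classical for derived categories of type $A$ (cf.\ \cite{Ha}). Inserting a
central row into a quiver of type $A_{2n}$ is the surgery of \cite{OS}, also
used in \cite{HO}. An infinite quiver containing all twisted AR-quivers, with
the action of a twisted Coxeter element, was developed for all types by Fujita
and Oh \cite{FO}, and Proposition~\ref{prop:window} is an explicit form of that
picture. The contribution here is to use this form to reduce ({\bf A}) and
({\bf B}) to Lemma~\ref{lem:place} and the computation in
Proposition~\ref{prop:res}. For descriptions of the denominators by other
invariants, see \cite{FO,CFM}.

\section{Twisted adapted classes and sequences of positive roots}
\label{sec:def}

In this section, we recall from \cite{OS} the notions needed to state the
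theorems. We write ``type $A$'' and ``type $D$'' for the two lines of the
following table:
\[
\begin{array}{c|c|c|c|c|c}
X&\hX&m&h&H&\zeta_k(t)\\ \hline
A_{2n+1}\ (n\ge1)&B_{n+1}&n+1&2n+1&h&(-1)^kq^t\\
D_{n+1}\ (n\ge2)&C_n&n&n+1&2h&(-q^{1/2})^t
\end{array}
\]
Let $\Phi^+$, $W$ and $w_0$ be the set of positive roots, the Weyl group and
the longest element of $X$. Note that $|\Phi^+|=mh$. The simple roots are
$\al_i=\ep_i-\ep_{i+1}$, except that $\al_{n+1}=\ep_n+\ep_{n+1}$ in type $D$.
Define $i^*$ by $w_0\al_i=-\al_{i^*}$. The diagram automorphism $\vee$ is
$i\mapsto 2n+2-i$ in type $A$, and exchanges $n$ and $n+1$ in type $D$. Its
orbits are represented by $1,\dots,m$.

\subsection{Folded AR-quivers}
A reduced word $\ii=i_1\cdots i_{mh}$ of $w_0$ enumerates $\Phi^+$ by
$\be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$. The \emph{residue} of $\be_k$ is
$i_k$, and its \emph{row} is the representative in $\{1,\dots,m\}$ of the orbit
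of $i_k$. Write $\al\prec\be$ if $\al$ precedes $\be$ for every word in the
commutation class $[\ii]$.

The \emph{heap} of a word is the order on its positions generated by the pairs
$j<k$ whose letters are equal or adjacent in the Dynkin diagram. We use the
standard fact that the commutation class consists of the readings of the linear
extensions of the heap \cite{St}. A commutation move only exchanges two
consecutive roots, so $k\mapsto\be_k$ identifies the heap of $\ii$ with
$(\Phi^+,\prec)$.

A \emph{reflection functor} replaces a class $[i\,\jj]$ by $[\jj\,i^*]$, or
conversely. The \emph{twisted adapted classes} are the classes obtained by
reflection functors from that of
\[
\ii^\natural=\prod_{r=0}^{h-1}(1\,2\cdots m)^{r\vee},
\]
where the exponent means that $\vee$ is applied $r$ times to each letter.

The AR-quiver of $[\ii]$ has an arrow $\be_k\to\be_j$, for $j<k$, when $i_j$
and $i_k$ are adjacent and neither letter occurs between these positions. For a
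twisted adapted class it has a coordinate $p$, unique up to a constant. This
coordinate increases by $1$ along each arrow, except that in type $A$ it
increases by $\frac12$ along the arrows having an end of residue $n+1$. The
quiver with its rows and $p$ is the \emph{folded AR-quiver}. In type $D$ we
take $p$ integral; it is twice the coordinate of \cite{OS}, and $\zeta$ is
defined accordingly.

\subsection{Generalized distances and minimal pairs}
A \emph{sequence} is a finite multiset of positive roots, identified with its
vector of multiplicities. For distinct sequences with the same sum, write
$M\pb M'$ if the first and the last non-zero entries of $M'-M$ are positive,
for the enumeration given by every word in $[\ii]$ \cite{Mc,OhE}. The
\emph{generalized distance} $\gdist_{[\ii]}(\al,\be)$ is the largest $r$ for
which there is a chain $M_0\pb\dots\pb M_r=\{\al,\be\}$. A pair $\{\al,\be\}$
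is a \emph{minimal pair of} $\ga\in\Phi^+$ if it covers $\{\ga\}$ for $\pb$.

\begin{lemma}\label{lem:between}
Let $\al\ne\be$ and $\be\not\prec\al$. Then $M\pb\{\al,\be\}$ if and only if
$M$ has sum $\al+\be$ and $\al\prec\eta\prec\be$ for all $\eta\in M$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. For the converse, choose a linear
extension of $\prec$ which lists the roots that are neither $\succeq\al$ nor
$\succeq\be$, then $\al$, then the roots $\eta$ with $\al\prec\eta\prec\be$,
then $\be$, and then the rest. The vector $\{\al,\be\}-M$ is a non-trivial
relation among roots, so it has at least two non-zero entries. It can be
positive only at $\al$ and $\be$. Hence its first non-zero entry is at $\al$
and its last is at $\be$, and both equal $1$.
\end{proof}

In particular, a minimal pair is comparable. We always write it as $(\al,\be)$
with $\al\prec\be$.

\section{Labeling of folded AR-quivers in a strip}\label{sec:strip}

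In this section, we describe all twisted adapted classes of type $X$ at once.

\subsection{The strip and its symmetries}
Let $\V$ consist of the points $(a,b)\in\Z^2$ with $0<b-a<h$ and, in type $A$
only, the \emph{central} points $(a,a+\frac h2)$ with $a\in\frac12\Z$. A
central point has exactly one integral coordinate. We call the elements of $\V$
\emph{vertices} and put
\[
(a,b)\le(c,d)\iff a\le c\ \text{ and }\ b\le d,\qquad
\tm(a,b)=a+b,\qquad \wt(a,b)=e_a-e_b,
\]
where the vectors $e_x$ are defined as follows.
\begin{itemize}
\item Type $A$: $e_x=\ep_{x+1}-\ep_{n+2}$ for $0\le x\le n$, and
$e_{n+x}=\ep_{2n+3-x}-\ep_{n+2}$ for $1\le x\le n$. Further, $e_{x+h}=e_x$, and
$e_x=0$ for $x\notin\Z$.
\item Type $D$: $e_x=\ep_{x+1}$ for $0\le x\le n$, and $e_{x+h}=-e_x$.
\end{itemize}
In both types, $e_0,\dots,e_{h-1}$ is a basis of the span of the roots.

Let $G$ be the group of permutations of $\V$ generated by $R(a,b)=(-b,-a)$ and
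the map $T$ below, and put $S=T^h$:
\[
\begin{array}{lll}
\text{type $A$:}& T(a,b)=(b-n,\,a+n+1),& S(a,b)=(b,\,a+h),\\
\text{type $D$:}& T(a,b)=(a+1,\,b+1),& S(a,b)=(a+h,\,b+h).
\end{array}
\]
Put $v_j=(0,j)$ for $1\le j\le n$, and $v_{n+1}=(0,\frac h2)$ in type $A$. Each
vertex is uniquely of the form $T^rv_j$ with $r\in\Z$ and $1\le j\le m$. We
give it the \emph{row} $j$ and the \emph{residue} $j^{r\vee}$. Thus a row
$j\le n$ is given by $b-a\in\{j,h-j\}$ in type $A$, and by $b-a=j$ in type $D$.
A vertex is determined by its row and its value of $\tm$.

Both $T$ and $R$ preserve rows. The map $T$ preserves the order and adds a
constant to $\tm$, while $R$ reverses the order and negates $\tm$. Moreover,
\[
RSR=S^{-1},\qquad v<Sv,\qquad \tm(Sv)=\tm(v)+H,\qquad \wt(Sv)=-\wt(v).
\]

\begin{lemma}\label{lem:linear}
The group $G$ acts linearly on weights. More precisely, $R$ acts by
$e_x\mapsto-e_{-x}$, and $T$ acts by the twisted Coxeter element
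$\tau=s_1\cdots s_m\vee$.
\end{lemma}

\begin{proof}
The assertion on $R$ is clear. The element $s_1\cdots s_m$ is the cycle
$\ep_1\mapsto\dots\mapsto\ep_{m+1}\mapsto\ep_1$. In type $D$, $\vee$ changes
the sign of $\ep_{n+1}$, so $\tau e_x=e_{x+1}$. In type $A$, $\vee$ sends
$\ep_i$ to $-\ep_{2n+3-i}$. Hence $-\tau\ep_i$ is $\ep_{2n+3-i}$ for $i\le n$,
is $\ep_1$ for $i=n+1$, and is $\ep_{2n+4-i}$ for $i\ge n+2$. This gives
$\tau e_x=-e_{x+n+1}=-e_{x-n}$.
\end{proof}

For $1\le k\le h-2$, the vertices with $k\le b-a\le k+1$ form a chain, the
\emph{zigzag}
\[
Z_k\colon\quad\cdots<(0,k)<(0,k+1)<(1,k+1)<(1,k+2)<\cdots.
\]
In type $A$, the zigzag $Z_n$ also contains the central vertices, as the
midpoints of consecutive terms. A \emph{step} is a pair of consecutive vertices
of a zigzag. It raises $\tm$ by $\frac12$ if it contains a central vertex, and
by $1$ otherwise. We need three properties.
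\begin{enumerate}
\item[(Z1)] \emph{Vertices with equal or adjacent residues are comparable. A
pair $u<v$ is a step if and only if its residues are adjacent and neither of
them occurs strictly between $u$ and $v$.} Indeed, such vertices lie on a
common zigzag. The residues along a zigzag repeat a pattern $i,j$ or
$i,j,i,j^\vee$, in which consecutive letters are adjacent.
\item[(Z2)] \emph{Every relation $u<v$ refines to a chain of steps.} Comparable
integral vertices are joined by a monotone lattice path in the strip. A vertex
above (resp.\ below) a central vertex is weakly above its successor (resp.\
below its predecessor) in $Z_n$.
\item[(Z3)] \emph{Any two steps of a zigzag are equivalent under $G$, as
unordered pairs.} Either $T$ or $T^2$ shifts the zigzag by two places, which
leaves two orbits of steps. The rows alternate along the zigzag, and $R$
reverses it while preserving rows. So $R$ exchanges the two orbits.
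\end{enumerate}

\subsection{Windows}
An \emph{ideal} is a non-empty proper downward closed subset $J\subset\V$. Its
\emph{window} is $F=SJ\setminus J$. Since $u<v$ whenever
$\tm(v)-\tm(u)\ge h$, any two ideals differ by a finite set. In particular, a
window is finite. It is also convex: it contains every vertex lying between two
of its vertices.

\begin{proposition}\label{prop:window}
The words obtained by reading residues along the linear extensions of a window
$F$ form a twisted adapted class $[F]$, and every twisted adapted class arises
in this way. There is $\sigma\in W$ such that
\[
F\longrightarrow(\Phi^+,\prec),\qquad v\longmapsto\be_v=\sigma\wt(v),
\]
is an isomorphism of posets. It preserves rows, and $p(\be_v)=-\tm(v)$ up to a
constant.
\end{proposition}

\begin{proof}
By (Z1), (Z2) and convexity, $F$ is the heap of each of its readings, and the
rule defining the AR-quiver yields exactly the reversed steps of $F$. Hence,
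for a given $F$, it is enough to prove:
\begin{itemize}
\item[$(*)$] some reading of $F$ belongs to a twisted adapted class, and there
is $\sigma\in W$ such that its root at each position $v$ is $\sigma\wt(v)$.
\end{itemize}

Up to powers of $T$, a step has the form $v_j<v_{j+1}$ or $v_{j+1}<T^rv_j$ with
$r\in\{1,2\}$. So the lexicographic order on $(r,j)$ is a linear extension of
$\V=\{T^rv_j\}$. Thus $\{T^rv_j\mid r<0\}$ is an ideal, and its window
$F^\natural=\{T^rv_j\mid0\le r<h\}$ has the reading $\ii^\natural$. The first
$r$ blocks of this word have product $\tau^r\vee^{-r}$. By
Lemma~\ref{lem:linear}, the root at $T^rv_j$ is therefore
\[
\tau^rs_1\cdots s_{j-1}\al_j=\tau^r(\ep_1-\ep_{j+1})=\tau^r\wt(v_j)
=\wt(T^rv_j).
\]
Since $S$ negates weights, $\tau^h=-1$. So the whole word has product
$-\vee^{h}$, which makes all positive roots negative and hence is $w_0$. As the
length of $\ii^\natural$ is $mh$, it is reduced. This proves $(*)$ for
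$F^\natural$. It also shows that $i^*=i^{h\vee}$, so $S$ changes the residue
$i$ into $i^*$.

Now let $J$ and $J'=J\sqcup\{v\}$ be ideals with windows $F$ and $F'$, and let
$i$ be the residue of $v$. Then $v$ is minimal in $F$, $Sv$ is maximal in $F'$,
and $F\setminus\{v\}=F'\setminus\{Sv\}$. Thus $F$ and $F'$ have readings
$i\,\jj$ and $\jj\,i^*$. In passing from the first word to the second, $s_i$ is
applied to the roots at the common positions, and the root $\al_i$ at $v$ is
replaced by the root $\al_i=s_i(-\al_i)$ at $Sv$. So $(*)$ holds for $F$ with
$\sigma$ if and only if it holds for $F'$ with $s_i\sigma$. Any two ideals are
linked, through their union, by finitely many such moves. Hence $(*)$ holds for
all windows.

Finally, any minimal vertex of $F$ can be added to $J$, and $S^{-1}v$ can be
removed from $J$ for any maximal vertex $v$ of $F$. So the family of classes
$[F]$ is closed under reflection functors.
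\end{proof}

We call a pair $(u,v)$ of vertices \emph{close} if $u<v$ and $Su\not\le v$.

\begin{lemma}\label{lem:place}\hfill
\begin{enumerate}
\item[(1)] Two vertices $u<v$ lie in a common window if and only if $(u,v)$ is
close.
\item[(2)] If $u<v<Su$, then every window contains $gu$ and $gv$ for some
$g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices $u<v$ lie in $F=SJ\setminus J$ if and only if $u\notin J$ and
$S^{-1}v\in J$. An ideal with this property exists if and only if
$u\not\le S^{-1}v$, which proves (1).

For (2), choose by (Z2) a step $x<y$ with $S^{-1}v\le x<y\le u$. The zigzag of
this step also has a step whose lower end is in $J$ and whose upper end is not.
By (Z3), some $g\in G$ carries $\{x,y\}$ to that step. If $g$ preserves the
order, then $S^{-1}gv\le gx\in J$ and $gu\ge gy\notin J$, so $gu,gv\in F$. If
$g$ reverses the order, then $gu\le gy\in J$ and
$Sgv=gS^{-1}v\ge gx\notin J$, so $Sgv,Sgu\in F$.
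\end{proof}

\section{Generalized distances and folded distance polynomials}
\label{sec:dist}

In this section, we list all sequences below a comparable pair.

\subsection{Resolutions of a close pair}
A \emph{resolution} of a close pair $(u,v)$ is a finite multiset of vertices
lying strictly between $u$ and $v$, whose weights add up to $\wt(u)+\wt(v)$.
Let $F$ be a window containing $u$ and $v$. By Lemma~\ref{lem:between},
Proposition~\ref{prop:window} and convexity, the resolutions are exactly the
sequences below $\{\be_u,\be_v\}$ in the class $[F]$.

By Lemma~\ref{lem:linear}, $G$ acts on close pairs and their resolutions, where
$R$ sends $(u,v)$ to $(Rv,Ru)$. So we may assume that the pair is
\emph{normalized}, meaning that
\[
u=v_k=(0,b),\qquad v=(c,d)\ \text{ lies in a row }\ l\ge k .
\]
Then $d-c\ge b$, and in type $A$ also $d-c\le h-b$. Since $Su=(b,h)$ in type
$A$ and $Su=(h,b+h)$ in type $D$, a normalized pair $u<v$ is close if and only
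if
\begin{equation}\label{eq:close}
d<h\ \text{ in type $A$},\qquad c<h\ \text{ in type $D$}.
\end{equation}
In what follows, the symbol $(k,k)$ has weight $0$ and is to be deleted
wherever it occurs.

\begin{proposition}\label{prop:res}
A normalized close pair has a resolution exactly in the following cases, and
all its resolutions are listed.
\begin{enumerate}
\item[(I)] $k\le n$, $d<h$ and $c\in\{1,\dots,k\}$. One resolution is
$\{(0,d),(c,k)\}$, where $(0,d)$ is read as $(0,\frac h2)$ if $d\notin\Z$. In
type $A$ with $d-c<\frac h2<d$, there is a second one,
$\{(0,\frac h2),(d-\frac h2,d),(c,k)\}$.
\item[(II)] Type $A$, $k=n+1$ and $d\in\Z$. The only resolution is $\{(0,d)\}$.
\item[(III)] Type $D$ and $s:=d-h\in\{1,\dots,k\}$. One resolution is
$\{(s,k),(c,h)\}$. If $c\le k$, there is a second one, $\{(s,h),(c,k)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A resolution is a multiset $M$ of vertices other than $u$ and $v$ such that
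\begin{equation}\label{eq:main}
\sum_{(x,y)\in M}(e_x-e_y)=e_0-e_b+e_c-e_d,\qquad
0\le x\le c,\quad b\le y\le d .
\end{equation}
The listed multisets satisfy these conditions. Conversely, let $M$ be a
resolution. We compare coefficients in the basis $e_0,\dots,e_{h-1}$.

\smallskip
\emph{Case $d<h$ and $k\le n$.} Here $b=k$. Suppose that $(x,k)\in M$. Then $x$
is an integer with $0<x<k$. Since all second coordinates are at least $k$, the
term $e_x$ does not cancel on the left of \eqref{eq:main}. Hence $x=c$.

If $c\ne k$, the coefficient of $e_k$ on the right is negative. So $M$ has a
member $(x,k)$, which shows that $(c,k)\in M$ and $c\in\{1,\dots,k-1\}$. If
$c=k$, then no member has $y=k$. The coefficient of $e_k$ on the right is now
$0$, so no member has $x=k$ either.

In both situations every member satisfies $x<k\le y$, and thus nothing cancels
on the left. After removing $(c,k)$, the members add up to $e_0-e_d$. Therefore
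they consist either of the single vertex $(0,d)$, read as in (I), or, in type
$A$ with $d\in\Z$, of the two central vertices $(0,\frac h2)$ and
$(d-\frac h2,d)$. These two lie between $u$ and $v$ if and only if
$d-c<\frac h2<d$. This is (I).

\smallskip
\emph{Case $d<h$ and $k=n+1$.} Here $c=d-\frac h2<b$, so again nothing cancels.
Some member has $x=0$. It is not $u$, so it has $y\in\Z$, and $-e_y$ must occur
on the right. As $e_b=0$, we get $y=d$. Then $e_c=0$, and there is no other
member. This is (II).

\smallskip
\emph{Case $d\ge h$.} By \eqref{eq:close}, we are in type $D$, and $s=d-h$
satisfies $0\le s<c<h$. The right side of \eqref{eq:main} is
$e_0-e_k+e_s+e_c$. A member with $y\ge h$ has weight $e_x+e_{y-h}$. Adding all
coefficients shows that there is exactly one such member, say $(x,x'+h)$, where
$0\le x'<x\le c$ and $x'\le s$. Let $(x_1,y_1),\dots,(x_r,y_r)$ be the other
members. For a non-decreasing function $f$ on $\{0,\dots,h-1\}$, the linear
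form $e_j\mapsto f(j)$ turns \eqref{eq:main} into
\[
\sum_{\nu=1}^r\big(f(y_\nu)-f(x_\nu)\big)
=f(k)-f(0)+\big(f(x')-f(s)\big)+\big(f(x)-f(c)\big)\le f(k)-f(0).
\]
Each summand on the left is non-negative. Taking $f(j)=\max(j,k)$ gives
$y_\nu=k$ for all $\nu$. Taking for $f$ the indicator function of $j\ge k$ then
gives $r\le1$. Put $x_1=k$ if $r=0$. Then $0<x_1\le k$, because $u\notin M$,
and
\[
e_{x_1}+e_x+e_{x'}=e_0+e_s+e_c .
\]
Since $x_1,x>0$, we obtain $x'=0$ and $\{x_1,x\}=\{s,c\}$. As $s<c$, it follows
that $0<s\le k$. The choices $x_1=s$ and $x_1=c$ give the two multisets in
(III), and the latter requires $c\le k$.
\end{proof}

\begin{corollary}\label{cor:gdist}
Let $u<v$ lie in a window $F$.
\begin{enumerate}
\item[(1)] $\gdist_{[F]}(\be_u,\be_v)$ is the number of resolutions of $(u,v)$.
It is at most $2$, and depends only on $\tm(v)-\tm(u)$ and the unordered pair
of rows of $u$ and $v$.
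\item[(2)] $(\be_u,\be_v)$ is a minimal pair of $\be_w$ if and only if $\{w\}$
is the only resolution of $(u,v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
When there are two resolutions, one is obtained from the other by replacing two
comparable vertices with vertices strictly between them. The replaced vertices
are $(0,\frac h2)<(d-\frac h2,d)$ in (I), and $(s,k)<(c,h)$ in (III). This
property is invariant under $G$. It implies that the two resolutions are
comparable for $\pb$ and that the larger one is not a singleton. It remains to
note that a normalized pair is determined by $k$, $l$ and $\tm(v)-\tm(u)$.
\end{proof}

\begin{example}
Here is the window $F^\natural$ of type $A_5$, with its steps. Residues are on
the left, and $\tm$ increases to the right.
\[
\begin{tikzpicture}[x=1.9cm,y=-0.85cm,
  every node/.style={font=\scriptsize,inner sep=1.5pt}]
\foreach \r in {1,...,5} \node at (0.3,\r) {$\r$};
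\node (a1) at (1,1) {$(0,1)$};
\node (a2) at (2,2) {$(0,2)$};
\node (a3) at (2.5,3) {$(0,\frac52)$};
\node (b1) at (2,5) {$(-1,3)$};
\node (b2) at (3,4) {$(0,3)$};
\node (b3) at (3.5,3) {$(\frac12,3)$};
\node (c1) at (3,1) {$(1,2)$};
\node (c2) at (4,2) {$(1,3)$};
\node (c3) at (4.5,3) {$(1,\frac72)$};
\node (d1) at (4,5) {$(0,4)$};
\node (d2) at (5,4) {$(1,4)$};
\node (d3) at (5.5,3) {$(\frac32,4)$};
\node (f1) at (5,1) {$(2,3)$};
\node (f2) at (6,2) {$(2,4)$};
\node (f3) at (6.5,3) {$(2,\frac92)$};
\draw (a1)--(a2)--(c1)--(c2)--(f1)--(f2);
\draw (a2)--(a3)--(b2)--(b3)--(c2)--(c3)--(d2)--(d3)--(f2)--(f3);
\draw (b1)--(b2)--(d1)--(d2);
\end{tikzpicture}
\]
Write $[i,j]=\al_i+\dots+\al_j$. The pair $u=(0,1)$, $v=(1,3)$ has the
resolutions $\{(0,3)\}$ and $\{(0,\frac52),(\frac12,3)\}$. They give the chain
$\{[1,5]\}\pb\{[1,3],[4,5]\}\pb\{[1,1],[2,5]\}$. So the pair has generalized
distance $2$ and is not minimal, although its sum is a root.
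\end{example}

\subsection{Folded distance polynomials}
Fix a twisted adapted class. For $1\le k,l\le m$ and $t>0$, consider the
comparable pairs of positive roots which have rows $k$ and $l$, in either
order, and whose coordinates $p$ differ by $t$. By
Corollary~\ref{cor:gdist}(1), they all have the same generalized distance
$o_t(k,l)$. If there is no such pair, put $o_t(k,l)=0$.

\begin{definition}[{\cite[\S8.4]{OS}}]
The \emph{folded distance polynomial} of the class is
\[
\widehat D_{k,l}(z)=\prod_{t>0}
\big(z-\zeta_{k+l}(t)\big)^{\lceil o_t(k,l)/2\rceil}.
\]
\end{definition}

Its independence of the class will follow from Theorem~\ref{thm:A}.

\section{Fundamental modules over quantum affine algebras}\label{sec:rep}

In this section, we state the two results that we quote from representation
theory, with the conventions of \cite[Section 7]{OS}. Let $\mathbf k$ be the
algebraic closure of $\mathbb C(q)$. For $1\le i\le m$ and
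$x\in\mathbf k^\times$, let $V(\varpi_i)_x$ be the $i$-th fundamental module of
$U_q'(\hX^{(1)})$ with spectral parameter $x$. These modules are pairwise
non-isomorphic. Let $d_{k,l}(z)=d_{l,k}(z)$ be the monic denominator of the
normalized $R$-matrix on $V(\varpi_k)\otimes V(\varpi_l)_z$.

\begin{theorem}[\cite{AK,OhR}]\label{thm:denom}
For $k\le l$, we have $d_{k,l}(z)=\prod_{t\in P_{k,l}}(z-\zeta_{k+l}(t))$,
where $P_{k,l}$ consists of the following pairwise distinct numbers, with
$s\in\Z$:
\[
\begin{array}{ll}
B_{n+1},\ l\le n: & l-k+2s\ \text{ and }\ h-k-l+2s\quad(1\le s\le k),\\[2pt]
B_{n+1},\ k<l=n+1: & \frac h2-k+2s\quad(1\le s\le k),\\[2pt]
B_{n+1},\ k=l=n+1: & 2s-1\quad(1\le s\le n+1),\\[2pt]
C_n: & l-k+2s\quad(1\le s\le\min(k,n-l))\\
     & \text{and }\ 2h-k-l+2s\quad(1\le s\le k).
\end{array}
\]
\end{theorem}

\begin{theorem}[{\cite[Sections 8 and 9]{CP}}]\label{thm:CP}
The space
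$\Hom\big(V(\varpi_k)_z,V(\varpi_i)_x\otimes V(\varpi_j)_y\big)$ is non-zero if
and only if
\begin{equation}\label{eq:ratio}
x/z=\zeta_{i+k}(\lambda)\quad\text{and}\quad y/z=\zeta_{j+k}(-\mu),
\end{equation}
where, possibly after exchanging $(i,\lambda)$ with $(j,\mu)$, we have $i\le j$
and one of the following holds:
\begin{enumerate}
\item[(a)] $k=i+j\le n$ and $(\lambda,\mu)=(j,\,i)$;
\item[(b)] $j=i+k\le n$ and $(\lambda,\mu)=(H-j,\,i)$;
\item[(c)] $\hX=B_{n+1}$, $i\le n$, $j=k=n+1$ and
$(\lambda,\mu)=(\frac h2-i,\,2i)$;
\item[(d)] $\hX=B_{n+1}$, $k\le n$, $i=j=n+1$ and $\lambda=\mu=\frac h2-k$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have corrected two misprints in the transcription of these lists in
\cite[Theorems 7.5 and 7.7]{OS}. First, the factor $z-q^h$ of $d_{n+1,n+1}$
appears twice there, whereas all poles of type $B^{(1)}_{n+1}$ are simple
\cite{OhR}. Second, in the exponents of $q$ for (c) and (d), the index
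$\min(i,j,k)$ is shifted by one. For $k=n$ in (d), the shifted formula would
give $x/y=q^{-1}$, although a non-zero homomorphism forces $d_{i,j}(x/y)=0$.
The same shift occurs in the final list of minimal pairs of type $A$ in
\cite[\S8.5]{OS}, so the statement of ({\bf B}) is not affected.
\end{remark}

\section{Applications to denominators and Dorey's rule}\label{sec:app}

We now prove ({\bf A}) and ({\bf B}) by comparing Proposition~\ref{prop:res}
with the two lists above.

\begin{theorem}\label{thm:A}
For every twisted adapted class of type $X=A_{2n+1}$ or $D_{n+1}$ and all
$1\le k,l\le m$, the denominators of $U_q'(\hX^{(1)})$ satisfy
\[
d_{k,l}(z)=\widehat D_{k,l}(z)\,(z-q^h)^{\delta_{k,l}}.
\]
\end{theorem}

\begin{proof}
We may assume $k\le l$. Put $u=v_k=(0,b)$. For a vertex $v=(c,d)$ of row $l$,
we have
\[
\tm(v)-\tm(u)=(d-c)-b+2c .
\]
Here $d-c=l$ in type $D$. In type $A$, $d-c$ is $l$ or $h-l$ if $l\le n$, and
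is $\frac h2$ if $l=n+1$. Hence $v\mapsto\tm(v)-\tm(u)$ is a bijection onto
$P_{k,l}$ from the set of vertices of row $l$ such that
\[
\begin{array}{ll}
c\in\{1,\dots,k\}&\text{in type $A$ with $k\le n$},\\[2pt]
c\in\{\frac12,\frac32,\dots,\frac h2\}&\text{in type $A$ with $k=n+1$},\\[2pt]
(1\le c\le k\text{ and }d<h)\ \text{ or }\ 1\le d-h\le k&\text{in type $D$}.
\end{array}
\]
All these vertices satisfy $u<v\le Su$. The vertex $Su$ occurs exactly when
$k=l$, and it accounts for the factor $z-\zeta_{2k}(H)=z-q^h$. By
\eqref{eq:close} and Proposition~\ref{prop:res}, the others are exactly the
vertices $v$ of row $l$ for which $(u,v)$ is close and has a resolution. Let
$P'\subset P_{k,l}$ be the set of their values $\tm(v)-\tm(u)$.

Write the given class as $[F]$, by Proposition~\ref{prop:window}. If
$o_t(k,l)>0$, then normalizing a pair which realizes this value shows that
$t\in P'$. Conversely, let $t\in P'$. The corresponding pair satisfies
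$u<v<Su$, so Lemma~\ref{lem:place}(2) moves it into $F$. By
Corollary~\ref{cor:gdist}(1), $o_t(k,l)$ is then $1$ or $2$. Therefore
$\widehat D_{k,l}(z)=\prod_{t\in P'}(z-\zeta_{k+l}(t))$, and
Theorem~\ref{thm:denom} completes the proof.
\end{proof}

For a twisted adapted class $[\ii]$ and a positive root $\be$ of row $k$, put
$V_{[\ii]}(\be)=V(\varpi_k)_{\zeta_k(p(\be))}$, as in
\cite[Definition 9.3]{OS}.

\begin{theorem}\label{thm:B}
Let $\hX=B_{n+1}$ or $C_n$. Then
\[
\Hom_{U_q'(\hX^{(1)})}
\big(V(\varpi_k)_z,\,V(\varpi_i)_x\otimes V(\varpi_j)_y\big)\ne0
\]
if and only if there are a twisted adapted class $[\ii]$ of type $X$, a minimal
pair $(\al,\be)$ of a root $\ga$ for this class, and
$\kappa\in\mathbf k^\times$ such that
\[
V(\varpi_i)_x=V_{[\ii]}(\al)_\kappa,\qquad
V(\varpi_j)_y=V_{[\ii]}(\be)_\kappa,\qquad
V(\varpi_k)_z=V_{[\ii]}(\ga)_\kappa .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:window}, Lemma~\ref{lem:place}(1) and
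Corollary~\ref{cor:gdist}(2), the second condition is equivalent to the
following. There are vertices $u,v,w$ of rows $i,j,k$ such that $(u,v)$ is
close, $\{w\}$ is its only resolution, and \eqref{eq:ratio} holds with
\[
\lambda=\tm(w)-\tm(u),\qquad \mu=\tm(v)-\tm(w).
\]
The map $T$ preserves $(i,j,k,\lambda,\mu)$, and $R$ exchanges $(i,\lambda)$
with $(j,\mu)$. So it suffices to list these data for normalized pairs, where
$u=v_i$ and $i\le j$.

We apply Proposition~\ref{prop:res} with $(i,j)$ in place of $(k,l)$. The only
resolution is a singleton in exactly three situations: in (I), when $c=i$ and
the second resolution is absent; in (II); and in (III), when $s=i$. In the last
situation $c>s=i$, so there is no second resolution. Taking \eqref{eq:close}
into account, we get the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l}
\text{case}&v&w&\text{rows}&(\lambda,\mu)\\ \hline
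\text{(I)}&(i,\,i+j)&(0,\,i+j)&k=i+j\le n&(j,\,i)\\
\text{(I), type $A$}&(i,\,h+i-j)&(0,\,h+i-j)&j=i+k\le n&(h-j,\,i)\\
\text{(III), type $D$}&(h+i-j,\,h+i)&(h+i-j,\,h)&j=i+k\le n&(2h-j,\,i)\\
\text{(I), type $A$}&(i,\,i+\frac h2)&(0,\,\frac h2)&i<j=k=n+1&
(\frac h2-i,\,2i)\\
\text{(II), type $A$}&(\frac h2-k,\,h-k)&(0,\,h-k)&k<i=j=n+1&
(\frac h2-k,\,\frac h2-k)
\end{array}
\]
The first line is condition (a) of Theorem~\ref{thm:CP}, the next two lines are
(b), and the last two are (c) and (d).
\end{proof}

\end{document}
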